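\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\EQ}{EQ}
\DeclareMathOperator{\DISJ}{DISJ}
\DeclareMathOperator{\INT}{INT}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\MI}{I}
\DeclareMathOperator{\D}{\mathbf{D}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\dmid}{\,\|\,}
\newcommand{\eps}{\epsilon}

\title{\Large\bf On the tradeoff between rounds, communication and error for sparse set disjointness and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sa\u{g}lam and Tardos proved that deciding whether two $k$-element sets are disjoint takes $\Theta(k\log^{(r)}k)$ bits in $r$ rounds, for constant or polynomially small error. We determine the complexity, up to an absolute constant factor, for every number of rounds and every error probability $\eps\le1/3$, over a large enough universe. With $L=\log(k/\eps)$, it is of the order of the least $C\ge k+L$ for which
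$\exp^{(q-1)}(C/k)\,(C/L)^{r-q}\ge L$ holds for all $1\le q\le r$.
The same answer holds for the exists-equal problem, for $k$ simultaneous equality tests, and for computing the intersection of the sets.

The previously known lower bounds correspond to the cases $q=1$ and $q=r$, and we show that they are not the whole truth. For example, for fixed $r\ge2$ and error $2^{-k^{1-1/r}}$ the complexity is $\Theta(k\log k)$, where the earlier arguments give $\Omega(k\log^{(r-1)}k)$. Our protocol computes the whole intersection in exactly $r$ rounds. For error $2^{-E}\le2^{-k}$ it sends $O(Ek^{1/r})$ bits for every $r$, which closes the gap left open by Huang, Pettie, Zhang and Zhang.
\end{abstract}

\section{Introduction}
We consider two players, Alice and Bob, who hold one input each and share a source of random bits. An $r$-round protocol consists of $r$ alternating, possibly empty, messages, and the receiver of the last one gives the answer. Its \emph{cost} is the largest total length of the messages. Its \emph{error} is the probability of a wrong answer on the worst input. As usual, the messages that are possible at any point form a prefix-free set. We ask how the least cost depends on the number of rounds and on the error.

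\subsection{Sparse set disjointness and set intersection}
The inputs of $\DISJ_k^m$ are sets $S,T\subseteq[m]$ of size at most $k$, and the task is to decide whether $S\cap T=\emptyset$. In $\INT_k^m$ the task is to output $S\cap T$. For constant error and unrestricted rounds, disjointness costs $\Theta(k)$ bits, by Kalyanasundaram and Schnitger \cite{KS92} and H\aa stad and Wigderson \cite{HW07}. Sa\u{g}lam and Tardos \cite{ST13} showed that in $r\le\log^*k$ rounds the cost is $\Theta(k\log^{(r)}k)$. The error bound they prove for their protocol does not go below $2^{-\sqrt k}$ in order of magnitude.

Huang, Pettie, Zhang and Zhang \cite{HPZZ} made the error $\eps=2^{-E}$ a free parameter and proved a lower bound of $\Omega(Ek^{1/r})$. With $r+\log^*(k/E)+1$ rounds in place of $r$, they solve disjointness with $O(k+Ek^{1/r})$ bits and intersection with $O(k+Ek^{1/r}\log r+Er\log r)$ bits. This leaves two questions. Must the rounds spent on the iterated logarithm be \emph{added} to the rounds spent on the small error? And is intersection harder than disjointness, a possibility that \cite{HPZZ} considers plausible?

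We answer yes to the first question and no to the second, by finding the complexity for all parameters. Throughout the paper
\[
k\ge2,\qquad 0<\eps\le1/3,\qquad E=\log(1/\eps),\qquad L=\log(k/\eps).
\]
Let $\Psi=\Psi(k,r,\eps)$ be the least real $C\ge k+L$ such that
\begin{equation}\label{eq:psi}
\exp^{(q-1)}\!\Big(\frac Ck\Big)\cdot\Big(\frac CL\Big)^{r-q}\ \ge\ L\qquad\text{for } q=1,\dots,r.
\end{equation}
Theorem~\ref{thm:ub} gives an $r$-round protocol for $\INT_k^m$ with error $\eps$ and cost $O(\Psi)$.

Informally, \eqref{eq:psi} tracks the number of bits that can be spent on each undecided element. This number starts at $C/k$ and has to reach $L$. Each further round either exponentiates it or multiplies it by $C/L$, whichever gains less.

\subsection{The exists-equal problem}
In $\EE_k^t$ the players receive $x,y\in[t]^k$ and decide whether $x_i=y_i$ for some $i$. In the equality testing problem $\EQ_k^t$ they output all such $i$. Identifying $x$ with $\{(i,x_i):i\in[k]\}$ shows that, for $m\ge kt$, exists-equal is the easiest of our four problems and intersection is the hardest.

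The main theorem of \cite{ST13} is the bound $\Omega(k\log^{(r)}k)$ for $\EE_k^{4k}$ with error $1/3$. In Theorem~\ref{thm:main} we strengthen it to $\Omega(\Psi)$ for error $\eps$ and $t\ge\max\{4k,2/\sqrt\eps\}$. \emph{Thus all four problems have complexity $\Theta(\Psi)$, with absolute constants.}

To see what is new, take $\eps=2^{-k^\gamma}$ for a fixed $0<\gamma<1$, and let $s=\lceil\gamma/(1-\gamma)\rceil$. The complexity is then (Corollary~\ref{cor:explicit})
\[
\Theta(k^{\gamma+1/r})\ \text{ if } r\le s,\qquad\qquad \Theta(k\log^{(r-s)}k)\ \text{ if } r>s.
\]
So one logarithm is lost each time $\gamma$ passes one of $\frac12,\frac23,\frac34,\dots$. For $r>s$, the earlier arguments give $\Omega(k\log^{(r-1)}k)$, whatever $\gamma$ is.

\subsection{Lower bound techniques}
We use neither round elimination nor the isoperimetric inequality of \cite{ST13}, except that for error larger than $k^{-4}$ (or $2^{-80}$) we quote their theorem, which is already tight there.

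For smaller error we follow a shrinking set of coordinates on which, given the transcript, the two inputs could still be equal. This plan, and the hard distribution, come from \cite{HPZZ}. We show by a short entropy argument that one can survive a round by shrinking the set by a factor $O(C/E)$. That is wasteful in the early rounds, when a message has few bits per coordinate. For those rounds we prove a new inequality, Theorem~\ref{thm:overlap}. It says that after $q$ rounds the conditional distributions of the two inputs on $s$ random coordinates still have expected overlap at least $2^{-sw}$, where $w=\exp^{(q-1)}(O(C/k))$. Switching from one argument to the other after round $q$ gives the $q$th inequality in \eqref{eq:psi}.

\subsection{Related work}
Protocols for equality testing with linear cost and very small error go back to Feder, Kushilevitz, Naor and Nisan \cite{FKNN95} and Nikishkin \cite{Nik13}. Brody et al.\ \cite{BCKWY14,BCKWY16} computed intersections with $O(k\log^{(r)}k)$ bits in $O(r)$ rounds. They also proved the lower bound $\Omega(k\log^{(r)}k)$ for polynomially small error. For smaller error their direct sum method gives $\Omega(k\log^{(r-1)}E)$, so the case $q=r$ of \eqref{eq:psi} should be credited to them and to \cite{ST13}. The case $q=1$ reads $C\ge Lk^{1/r}$ and is due to \cite{HPZZ}.

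Our protocol borrows from \cite{HPZZ} the use of perfect hashing and of syndromes, and the view of the error exponent as a budget that bad luck can spend. Trying several guesses in parallel also appears there. What removes the extra factors is that our guesses get geometrically decreasing shares of a message, and that a guess is verified with far fewer than $E$ bits. Wrong guesses are undone by backtracking, as in \cite{FRPU94,Sch92}. The treatment of heavy coordinates in Section~\ref{sec:overlap} is in the spirit of Nisan and Zuckerman \cite{NZ96}.

\subsection{Notation}
We write $[t]=\{1,\dots,t\}$ and use base $2$ for $\log$ and $\exp$. The $j$-fold iterate of $\exp$ is $\exp^{(j)}$, and $\log^{(j)}$ is the $j$-fold iterate of $x\mapsto\max\{1,\log x\}$. The least $j$ with $\log^{(j)}x<2$ is $\log^*x$. Induction on $j$ gives
\begin{equation}\label{eq:scale}
\exp^{(j)}(ax)\ge a\exp^{(j)}(x)\qquad(a\ge1,\ x\ge2).
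\end{equation}
The uniform distribution on $[t]^k$ is $\mu$. For $I\subseteq[k]$, the restriction of a vector $x$ to $I$ is $x_I$, and the marginal of a distribution $\alpha$ on $I$ is $\alpha_I$.

\subsection{Information theory}
We write $\Ent$, $\MI$ and $\D$ for entropy, mutual information and Kullback--Leibler divergence. By $\D(Z\mid W\dmid\nu)$ we mean the average over $w$ of the divergence from $\nu$ of the law of $Z$ given $W=w$. Here $\nu$ may depend on $w$. Besides the chain rule and data processing, we use the identity
\begin{equation}\label{eq:cond}
\D(Z\mid W,M\dmid\nu)=\D(Z\mid W\dmid\nu)+\MI(Z;M\mid W),
\end{equation}
valid when $\nu$ depends only on $W$. In particular, more conditioning cannot decrease a divergence. Data processing applied to the indicator of an event $A$ gives
\begin{equation}\label{eq:event}
\pi(A)\log(1/\nu(A))\le\D(\pi\dmid\nu)+1.
\end{equation}
We also need the following form of Shearer's inequality.

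\begin{lemma}[Chung et al.\ \cite{CGFS86}]\label{lem:shearer}
If $\pi$ is a distribution on $[t]^I$ and $I'$ is a uniform $s'$-subset of $I$, then
$\Ex_{I'}\D(\pi_{I'}\dmid\mu_{I'})\le\frac{s'}{|I|}\D(\pi\dmid\mu_I)$.
\end{lemma}

\subsection{Structure of the paper}
Section~\ref{sec:ub} contains the protocol. Section~\ref{sec:entropy} gives the entropy argument, which on its own handles very small error. Section~\ref{sec:overlap} proves the overlap inequality, and Section~\ref{sec:lb} combines the two. Section~\ref{sec:disc} discusses consequences and what remains open.

\section{The upper bound}\label{sec:ub}
The protocol compares random fingerprints of the elements to ever greater depth. In a first phase the depth grows like a tower. In a second phase it grows by a fixed factor per round on average, although single rounds may gain nothing.

\begin{theorem}\label{thm:ub}
For all $k,m,r$ and $\eps$ there is an $r$-round protocol for $\INT_k^m$ with error at most $\eps$ and cost $O(\Psi(k,r,\eps))$.
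\end{theorem}

Put $C=2\Psi$, $B=C/L\ge2$ and $b_j=\exp^{(j-1)}(C/k)\ge2$. Let $q$ be the least $j\le r$ with $b_j\ge\log B$, and $q=r$ if there is none. Let $p=\min\{r-q,\lceil\log L\rceil\}$. Then $p\le L$, and by \eqref{eq:psi},
\begin{equation}\label{eq:reach}
b_qB^p\ge L.
\end{equation}
The two phases take $q$ and $p$ rounds. We show that, except with probability $2^{-L}\le\eps$, the protocol is correct and sends $O(C)$ bits. The players give up if they are about to exceed this bound or if a step cannot be carried out.

\subsection{Reduction to parity queries}
The shared randomness provides $\lceil3^k(L+2)\rceil$ random maps $[m]\to[k]$. Each is injective on $S$ with probability at least $k!/k^k\ge3^{-k}$, so one of them is, except with probability $2^{-L-2}$. Alice names the first such map $\chi$ in her first message, using $O(k+L)$ bits. Let $x_c$ be the element of $S\cap\chi^{-1}(c)$, or a dummy symbol $\bot$ if there is none. Bob orders $T$ by the values of $\chi$. If there is a second message, he includes in it the numbers $|T\cap\chi^{-1}(c)|$ in unary, using $O(k)$ bits.

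Let $f$ assign independent shared random binary sequences to the elements of $[m]\cup\{\bot\}$. Only finitely many bits will be used. Consider the binary matrix $\delta$ that has the row
\[
f(y)\oplus f(x_{\chi(y)})
\]
for each $y\in T$. Rows with $y\in S$ are zero, and the other rows are independent and uniform. A player who knows which rows are zero knows $S\cap T$.

The matrix $\delta$ is the sum of a matrix held by Alice and one held by Bob. Hence the players can ask one batch of parity queries about $\delta$ per round, adaptively. Message $j$ carries the answers to batch $j-1$ and the sender's parities for batch $j$, and its receiver computes the answers to batch $j$. This costs two bits per query. The first batch will consist of all entries in the first $d_1$ columns. For it Alice sends the first $d_1$ bits of every $f(x_c)$, so she need not know Bob's ordering yet. If $q+p<r$, one more message of $k$ bits tells the other player which rows are zero.

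Let $G_i$ be the position of the first $1$ in row $i$, with $G_i=\infty$ for a zero row. Put $W(d)=\sum_{i:\,d<G_i<\infty}G_i$.

\begin{lemma}\label{lem:weight}
Except with probability $2^{-L-1}$, we have $W(d)\le7k2^{-d/2}+9L$ for all integers $d\ge0$. In this case every finite $G_i$ is at most $16L$.
\end{lemma}
\begin{proof}
By independence,
\[
\Ex2^{W(d)/2}\le\Big(1+\sum_{g>d}2^{-g/2}\Big)^k\le\exp(3.5\,k2^{-d/2}).
\]
So $W(d)>7k2^{-d/2}+6L$ has probability at most $2^{-3L}$. Take a union bound over the at most $2L\le2^{2L-1}$ values $d\le d^*=\lceil2\log k\rceil$. For $d>d^*$ use $W(d)\le W(d^*)\le7+6L\le9L$. Finally, for $d=\lfloor16L\rfloor$ this gives $W(d)<d$, so the sum defining $W(d)$ is empty.
\end{proof}

From now on fix $\delta$ satisfying Lemma~\ref{lem:weight}. The number of binary $k\times d$ matrices with at most $n$ nonzero rows is at most
\begin{equation}\label{eq:count}
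\sum_{i\le n}\binom ki2^{di}\le2^{2nd}(1+2^{-d})^k\le2^{\phi(n,d)},\qquad\text{where }\phi(n,d)=2nd+2k2^{-d}.
\end{equation}

\subsection{The first phase}
Let $d_j=16\lceil b_j\rceil$. Batch $j\le q$ determines which rows have $G_i\le d_j$. The first batch does so with $kd_1=O(C)$ queries.

For $j<q$, consider the first $d_{j+1}$ columns of the rows with $G_i>d_j$. This submatrix has at most $n_j=(7k2^{-d_j/2}+9L)/d_j$ nonzero rows. On any set of at most $2^\phi$ binary vectors, some linear map with $\lceil2\phi\rceil$ output bits is injective, as a random map shows. So $\lceil2\phi(n_j,d_{j+1})\rceil$ queries recover the submatrix.

Since $d_{j+1}/d_j\le b_{j+1}=2^{b_j}$, we have $n_jd_{j+1}\le7k2^{-7b_j}+9Lb_{j+1}$. The $b_j$ at least double at each step, and $b_q=2^{b_{q-1}}<B$ if $q\ge2$. The batches therefore have $O(k+LB)=O(C)$ queries in total. If $p=0$, then $d_q\ge16L$ by \eqref{eq:reach}, and the zero rows have been found.

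\subsection{The second phase}
Suppose $p\ge1$. Then $b_q\ge\log B$, so $k2^{-d_q/2}\le k/B\le L$. Discard the rows with $G_i\le d_q$ and put $D_j=2^jd_q$. For $j\ge1$ let $\nu_j$ be the number of rows with $D_{j-1}<G_i\le D_j$, and let $e_j=\phi(\nu_j,D_j)$. By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:V}
\sum_{j\ge1}e_j\le4W(D_0)+4k2^{-D_0}\le V:=68L.
\end{equation}
The players do not know how this sum is distributed over the levels $j$. Set
\[
a=V/p\ge1,\qquad J=\lceil\log B\rceil+6.
\]

\paragraph{States.}
A \emph{state} has a level $j$, a counter $g$, and a claim about each row. A \emph{closed} row is claimed to begin with a specified nonzero string of length at most $D_j$. An \emph{open} row is claimed to begin with $D_j$ zeros. The state is \emph{valid} if all its claims are true. The players keep a stack of states. Initially it holds the valid state with $j=g=0$ and all rows open.

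\paragraph{One round.}
Let the top state have level $j$ and counter $g$. The batch consists of tests $h=0,1,\dots,J$. Let $v_h$ be the vector of the entries of $\delta$ in the claimed positions of the closed rows and in the first $D_{j+h}$ positions of the open rows. Put
\[
N_h=2^ga\,2^{(J+h)/2}.
\]
The \emph{candidates} for $v_h$ are the vectors that agree with all the claims and have at most $n$ nonzero open rows. Here $n\le k$ is the largest integer for which there are at most $2^{N_h}$ such vectors. Test $0$ has exactly one candidate.

Test $h$ asks for $\lceil N_h+2^gaJ+\log(J+1)\rceil$ fresh random parities of $v_h$. It \emph{passes} if some candidate agrees with all the answers. The whole batch has $O(2^ga2^J)$ queries. The stack changes as follows.
\begin{itemize}
\item If test $0$ fails, pop the top state.
\item If test $0$ is the only test that passes, push a copy of the state with counter $g+1$.
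\item Otherwise take the largest passing $h$ and its first agreeing candidate. Push the state with level $j+h$ and counter $0$ whose claims say that $v_h$ equals this candidate.
\end{itemize}
After $p$ rounds, take the lowest state in the stack whose level is at least $p(J-6)$, and declare its open rows to be the zero rows.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Call a round \emph{unlucky} if, in some test $h$, a candidate other than $v_h$ agrees with the answers. Given the past, this has probability at most $2^{-2^gaJ}$. Let $Y$ be the sum of $2^g$ over the unlucky rounds. Each round multiplies the conditional expectation of $2^{aJY}$ by at most $2$, so $\Ex2^{aJY}\le2^p$. Except with probability $2^{-L-2}$ we therefore have $aJY\le p+L+2\le V$, that is,
\begin{equation}\label{eq:Y}
Y\le p/J.
\end{equation}
Assume this. The three exceptional events have total probability at most $2^{-L}$.

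For a valid state, let its \emph{jump} be the largest $h$ such that $v_h$ is a candidate. Its \emph{successor} is the valid state that is pushed in a round that is not unlucky; the level of the successor is larger by the jump. A valid state is never popped. A round at a valid state pushes either its successor or an invalid state, and the latter only if the round is unlucky. A round at an invalid state either pops it or is unlucky and pushes another invalid state. Hence the stack always consists of a chain of successors of the initial state, followed by invalid states.

Call a round \emph{useful} if it extends this chain. Every other round is an unlucky push, or pops a state created by an unlucky push. A push raises the counter by at most one. By \eqref{eq:Y}, there are at most $2p/J$ rounds that are not useful, and the sum of $2^g$ over them is at most $3p/J$.

Consider a useful round with level $j$, counter $g$ and jump $h<J$. As $v_{h+1}$ is not a candidate, \eqref{eq:count} gives
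\[
N_{h+1}<\phi(\nu_{j+1}+\dots+\nu_{j+h+1},\,D_{j+h+1})\le2^h(e_{j+1}+\dots+e_{j+h+1}).
\]
Consequently
\begin{equation}\label{eq:charge}
e_{j+1}+\dots+e_{j+h+1}>2^ga\,2^{(J-h+1)/2}\ge2^ga(J-h).
\end{equation}
Among useful rounds with $h\ge1$, the intervals $\{j+1,\dots,j+h\}$ are disjoint and the indices $j+h+1$ are distinct. By \eqref{eq:V} and \eqref{eq:charge}, the sum of $J-h$ over these rounds is at most $2V/a=2p$. The useful rounds with $h=0$ at a given level $j$ have distinct counters, so by \eqref{eq:charge} their values $2^g$ sum to at most $2e_{j+1}/(aJ)$. Over all levels these values sum to at most $2p/J$. In particular there are at most $2p/J$ such rounds.

The chain thus reaches level at least $pJ-2p-2\cdot(2p/J)J=p(J-6)$. So the state used for the output is valid, and its level $j$ satisfies $D_j\ge d_qB^p\ge16L$. By Lemma~\ref{lem:weight} its open rows are exactly the zero rows.

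A useful round with $g>0$ follows, in the chain, a useful round with jump $0$ and counter $g-1$. So the sum of $2^g$ over all rounds is at most $p+4p/J+3p/J\le2p$. The second phase asks $O(pa2^J)=O(LB)=O(C)$ queries.
\end{proof}

\section{Lower bound for very small error}\label{sec:entropy}
In this section and the next we fix a deterministic $r$-round protocol on $[t]^k\times[t]^k$ with a one-bit output and cost at most $C$. There are at most $2^C$ transcripts $\tau$ of the first $j$ messages. The inputs that lead to $\tau$ form a rectangle $\mathcal X\times\mathcal Y$, and we consider only transcripts for which it is nonempty. We write $P(\tau)=\mu(\mathcal X)\mu(\mathcal Y)$. The uniform distributions on $\mathcal X$ and $\mathcal Y$ are $\alpha$ and $\beta$. For a transcript named $\tau'$ we use $\mathcal X',\mathcal Y',\alpha',\beta'$.

An \emph{$s$-planting at time $j$} is a random triple $(\tau,I,Z)$, where $\tau$ is a transcript of $j$ messages, $I\subseteq[k]$ has size $s$, and $Z\in[t]^I$. One should think of $Z$ as a value that both inputs could take on $I$. The \emph{price} and the \emph{deficiency} of the planting are
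\begin{align*}
\Gamma&=\D(\tau\dmid P)+\D(Z\mid\tau,I\dmid\alpha_I)+\D(Z\mid\tau,I\dmid\beta_I),\\
\Delta&=\D(Z\mid\tau,I\dmid\mu_I).
\end{align*}
We use only plantings of finite price. At time $0$, a fixed $I$ with a uniform $Z$ has $\Gamma=\Delta=0$.

\begin{lemma}\label{lem:step}
Let $(\tau,I,Z)$ be an $s$-planting at time $j<r$, and let $1\le s'\le s$. There is an $s'$-planting $(\tau',I',Z')$ at time $j+1$, with $\tau'=(\tau,M)$, whose price and deficiency satisfy
\[
\Gamma'\le\Gamma+\min\{c,\theta\},\qquad\Delta'\le\theta,
\]
where $c=\Ent(M\mid\tau)$ and $\theta=\frac{s'}s(\Delta+c)$.
\end{lemma}
\begin{proof}
By symmetry assume that Bob speaks next, so $\alpha'=\alpha$. Draw $Y$ from $\beta$ conditioned on $Y_I=Z$, and let $M$ be Bob's message on input $Y$. Let $I'$ be a uniform $s'$-subset of $I$, chosen with fresh randomness, and put $Z'=Z_{I'}$. Write $K=(\tau,I,I')$.

By Lemma~\ref{lem:shearer} and \eqref{eq:cond},
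\[
\Delta'\le\D(Z'\mid K,M\dmid\mu_{I'})\le\tfrac{s'}s\D(Z\mid\tau,I,M\dmid\mu_I)\le\theta.
\]
By \eqref{eq:cond} the second expression is at least $\MI(Z';M\mid K)$. Hence $\MI(Z';M\mid K)\le\min\{c,\theta\}$.

For Alice's term, \eqref{eq:cond} and data processing give
\[
\D(Z'\mid\tau',I'\dmid\alpha_{I'})\le\D(Z'\mid K,M\dmid\alpha_{I'})\le\D(Z\mid\tau,I\dmid\alpha_I)+\min\{c,\theta\}.
\]
For the other two terms, let $P(\cdot\mid\tau)$ be the law of Bob's message when his input has law $\beta$. Then
\begin{align*}
&\D(\tau'\dmid P)+\D(Z'\mid\tau',I'\dmid\beta'_{I'})\\
&\qquad\le\D(\tau\dmid P)+\D(M\mid K\dmid P(\cdot\mid\tau))+\D(Z'\mid K,M\dmid\beta'_{I'})\\
&\qquad\le\D(\tau\dmid P)+\D(Y\mid K\dmid\beta)\\
&\qquad=\D(\tau\dmid P)+\D(Z\mid\tau,I\dmid\beta_I).
\end{align*}
The second inequality is the chain rule together with data processing, since $(M,Z')$ is a function of $Y$ given $K$. Adding the two estimates proves the lemma.
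\end{proof}

For the rest of this section assume that
\begin{equation}\label{eq:assume}
\begin{gathered}
E\ge\max\{4\log k,\,80\},\qquad t=2^{\lceil E/2\rceil},\\
\text{and the protocol solves $\EE_k^t$ with error at most $2^{-E}$ under $\mu\times\mu$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:end}
Every $1$-planting at time $r$ has price $\Gamma>E/15$.
\end{lemma}
\begin{proof}
Say Bob gives the output. Draw $(\tau,I,Z)$, and let $\tilde Z$ be a conditionally independent copy of $Z$ given $(\tau,I)$. Draw $Y$ from $\beta$ conditioned on $Y_I=Z$. Independently draw $X^0$ from $\alpha$ conditioned on $X^0_I=\tilde Z$, and $X^1$ from $\alpha$ conditioned on $X^1_I=Z$. Let $Q_0$ and $Q_1$ be the laws of $(X^0,Y)$ and $(X^1,Y)$.

Under $\mu\times\mu$, the transcript has law $P$, and given the transcript the inputs have law $\alpha\times\beta$. So the chain rule gives
\[
\D(Q_0\dmid\mu\times\mu)\le\Gamma,\qquad
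\D(Q_1\dmid\mu\times\mu)\le\Gamma+\Ent(Z\mid\tau,I)\le\Gamma+E/2+1.
\]
Both pairs produce the transcript $\tau$, and the output depends only on $(\tau,Y)$. The vectors $X^1$ and $Y$ always share a coordinate. Therefore one of three events occurs: $X^0$ and $Y$ share a coordinate, the protocol errs on $(X^0,Y)$, or it errs on $(X^1,Y)$. Under $\mu\times\mu$ a shared coordinate has probability at most $k/t\le2^{-E/4}$. Applying \eqref{eq:event} three times,
\[
1\le\frac{4(\Gamma+1)}E+\frac{\Gamma+1}E+\frac{\Gamma+E/2+2}E.
\]
Thus $\Gamma\ge E/12-7/6>E/15$.
\end{proof}

\begin{theorem}\label{thm:entropy}
Under \eqref{eq:assume} the following hold.
\begin{enumerate}[(i)]
\item $C>E/15$.
\item Let $b\ge2$ and $0\le q\le r$ be integers. Every $b^{r-q}$-planting at time $q$ satisfies $\Gamma+\Delta+2C/b>E/15$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:step} repeatedly, and write $c_j,\theta_j$ for its parameters at message $j$. Each application extends the previous transcript. So $\sum c_j$ is at most the entropy of the final transcript, which is at most $C$.

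For (i), start from the $1$-planting of price $0$ at time $0$ and keep $s'=1$. The final price is at most $C$, and Lemma~\ref{lem:end} applies.

For (ii), take $s'=s/b$ at every step. Then $\sum\theta_j\le(\Delta+\sum\theta_j+C)/b$, which gives $\sum\theta_j\le\Delta+2C/b$. We end with a $1$-planting at time $r$ of price at most $\Gamma+\Delta+2C/b$, and Lemma~\ref{lem:end} applies again.
\end{proof}

With $q=0$ and $b=\lfloor k^{1/r}\rfloor$, or by (i) if $b=1$, this recovers the bound $\Omega(Ek^{1/r})$ of \cite{HPZZ} in the range \eqref{eq:assume}. To go further we need cheap plantings at later times.

\section{An overlap inequality on the discrete grid}\label{sec:overlap}
In this section the protocol need not be correct, and $t$ is arbitrary. We assume $C\ge k$ and put $u=C/k$. Let $U_s$ be the uniform distribution on the $s$-subsets of $[k]$. For a transcript $\tau$ of $j$ messages, an $s$-set $I$ and $z\in[t]^I$, define
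\[
\omega(\tau,I,z)=\min\{\alpha_I(z),\,\beta_I(z),\,t^{-s}\},\qquad
\Lambda_j(s)=\sum_{\tau,I,z}P(\tau)\,U_s(I)\,\omega(\tau,I,z).
\]
We call $\Lambda_j(s)$ the \emph{overlap}. Clearly $\Lambda_0(s)=1$.

\begin{lemma}\label{lem:plant}
If $\Lambda_j(s)\ge2^{-A}$, then there is an $s$-planting at time $j$ with $\Gamma\le2A$ and $\Delta\le A$.
\end{lemma}
\begin{proof}
Give $(\tau,I,z)$ the probability $P(\tau)U_s(I)\omega(\tau,I,z)/\Lambda_j(s)$. This is at most $2^A$ times each of the distributions $P\,U_s\,\alpha_I$, $P\,U_s\,\beta_I$ and $P\,U_s\,\mu_I$. Its divergence from each is therefore at most $A$. Now use the chain rule.
\end{proof}

The next lemma says that a typical point of a large set has few coordinates that are easy to predict.

\begin{lemma}\label{lem:heavy}
Let $\beta$ be uniform on a nonempty $\mathcal Y\subseteq[t]^k$ and let $\kappa\ge1$. For $y\in\mathcal Y$ put $F(y)=\{i:\beta(y_i\mid y_{<i})>\kappa/t\}$. Then
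\begin{enumerate}[(i)]
\item $\Ex_{y\sim\beta}\kappa^{|F(y)|}\le2^k/\mu(\mathcal Y)$;
\item $\Pr_{y\sim\beta}[y_I=z\text{ and }F(y)\cap I=\emptyset]\le(\kappa/t)^{|I|}$ for all $I$ and $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_i=t\beta(y_i\mid y_{<i})$, so that $\prod_i\rho_i=1/\mu(\mathcal Y)$. We have
\[
\kappa^{|F(y)|}\le\prod_i\max\{\rho_i,1\}=\frac1{\mu(\mathcal Y)}\prod_i\max\{1,1/\rho_i\}.
\]
Given $y_{<i}$, the $i$th factor on the right has expectation at most $\sum_{v\in[t]}\max\{\beta(v\mid y_{<i}),1/t\}\le2$. This proves (i). For (ii), note that given any $y_{<i}$, the event that $y_i=z_i$ and $i\notin F(y)$ has probability at most $\kappa/t$.
\end{proof}

We now show that one message leaves some overlap. The reason is that the sender does not know $I$, so the few coordinates that the message makes predictable miss at least half of $I$.

\begin{lemma}\label{lem:tower}
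Let $j<r$, $w\ge0$, $2\le2s\le k$ and $2sw\le C$. If $\Lambda_j(2s)\ge2^{-2sw}$, then $\Lambda_{j+1}(s)\ge2^{-sw'}$, where $w'=u2^{2w+7}$.
\end{lemma}
\begin{proof}
By symmetry assume that Bob speaks next. Set
\[
\sigma=2^{-2sw},\qquad f=k2^{-2w-4},\qquad\kappa=2^{4C/f},\qquad\eta=\sigma4^{-s-1}.
\]
On triples $(\tau,I,y)$ with $|I|=2s$ and $y\in\mathcal Y$, consider the measures
\[
\lambda_0(\tau,I,y)=P(\tau)U_{2s}(I)\beta(y),\qquad
\lambda(\tau,I,y)=\lambda_0(\tau,I,y)\,\frac{\omega(\tau,I,y_I)}{\beta_I(y_I)}.
\]
Then $\lambda_0$ is a probability distribution, $\lambda\le\lambda_0$, and the total mass of $\lambda$ is $\Lambda_j(2s)\ge\sigma$.

The pair $(\tau,y)$ determines the extended transcript $\tau'$. We have $\alpha'=\alpha$ and $P(\tau)\beta(y)=P(\tau')\beta'(y)$. Let $F$ be the set $F(y)$ of Lemma~\ref{lem:heavy}, taken with respect to $\beta'$. We discard three kinds of triples.

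\begin{enumerate}[(a)]
\item Triples with $|F|>f$. By Lemma~\ref{lem:heavy}(i), their $\lambda_0$-mass is at most
\[
\kappa^{-f}\sum_{\tau'}P(\tau')\frac{2^k}{\mu(\mathcal Y')}\le2^{-4C+k+C}\le2^{-2C}\le\sigma/4.
\]
\item Triples with $|F|\le f$ and $|I\cap F|\ge s$. Under $\lambda_0$ the set $I$ is independent of $F$. So their $\lambda_0$-mass is at most $\binom{2s}s(f/k)^s\le(4f/k)^s\le\sigma/4$.
\item Triples for which some $s$-subset $I'\subseteq I$ has $\alpha_{I'}(y_{I'})<\eta t^{-s}$. For fixed $\tau$ and $I$, the $\lambda$-mass of $\{y_I=z\}$ is at most $P(\tau)U_{2s}(I)\alpha_I(z)$. Summing over the other coordinates, the mass of $\{y_{I'}=z'\}$ is at most $P(\tau)U_{2s}(I)\alpha_{I'}(z')$. So the $\lambda$-mass of these triples is at most $\binom{2s}s\eta\le\sigma/4$.
\end{enumerate}

The remaining triples have $\lambda$-mass at least $\sigma/4$. For each of them choose an $s$-subset $I'\subseteq I\setminus F$, and map the triple to $(\tau',I',y_{I'})$. Let $\lambda'$ be the image of the remaining mass. We have
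\[
\sum_{I\supseteq I'}U_{2s}(I)=\binom{2s}sU_s(I')\le4^sU_s(I').
\]
Using $\lambda\le\lambda_0$ and Lemma~\ref{lem:heavy}(ii), we get
\begin{align*}
\lambda'(\tau',I',z)&\le4^sP(\tau')U_s(I')\Pr_{y\sim\beta'}[y_{I'}=z,\ F\cap I'=\emptyset]\\
&\le4^sP(\tau')U_s(I')\min\{\beta'_{I'}(z),\,\kappa^st^{-s}\}.
\end{align*}
By (c), $t^{-s}\le\alpha'_{I'}(z)/\eta$ wherever $\lambda'$ is positive. Hence
\[
\lambda'(\tau',I',z)\le\frac{(4\kappa)^s}\eta\,P(\tau')U_s(I')\,\omega(\tau',I',z).
\]
Summing gives $\Lambda_{j+1}(s)\ge\sigma\eta(4\kappa)^{-s}/4$. Since $\log\kappa=u2^{2w+6}$, we conclude that
\[
\log(1/\Lambda_{j+1}(s))\le4sw+4s+4+s\log\kappa\le s(4w+8+u2^{2w+6})\le sw'.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:overlap}
Let $1\le q\le r$ and $w=\frac14\exp^{(q-1)}(512u)$. Every positive integer $s$ with $sw\le C$ satisfies $s\le k$ and $\Lambda_q(s)\ge2^{-sw}$.
\end{theorem}
\begin{proof}
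Put $w_0=0$, $w_{j+1}=u2^{2w_j+7}$ and $s_j=2^{q-j}s$. The numbers $v_j=4w_j$ satisfy $v_1=512u$ and, for $j\ge1$,
\[
v_{j+1}=512u\,2^{v_j/2}\le v_j2^{v_j/2}\le2^{v_j}.
\]
So $w_q\le w$. As $w_{j+1}\ge2w_j$, we have $s_jw_j\le sw_q\le C$ for all $j\le q$. In particular $s_0=2s_1\le2C/w_1\le k$. Starting from $\Lambda_0(s_0)=1$, Lemma~\ref{lem:tower} now gives $\Lambda_j(s_j)\ge2^{-s_jw_j}$ for $j=1,\dots,q$.
\end{proof}

\section{Lower bound for every error probability}\label{sec:lb}
We can now prove the main lower bound.

\begin{theorem}\label{thm:main}
Let $t\ge\max\{4k,2/\sqrt\eps\}$. Every $r$-round protocol for $\EE_k^t$ with error at most $\eps$ has cost $\Omega(\Psi(k,r,\eps))$.
\end{theorem}

Together with Theorem~\ref{thm:ub} it settles all four problems.

\begin{corollary}\label{cor:all}
For $t\ge\max\{4k,2/\sqrt\eps\}$ and $m\ge kt$, the $r$-round, $\eps$-error complexity of each of $\EE_k^t$, $\EQ_k^t$, $\DISJ_k^m$ and $\INT_k^m$ is $\Theta(\Psi(k,r,\eps))$. The implied constants are absolute.
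\end{corollary}

The proof of Theorem~\ref{thm:main} quotes two results, both for error $1/3$. The first is that disjointness of subsets of $[k]$ costs $\Omega(k)$ bits in any number of rounds \cite{KS92}. This bound passes to $\EE_k^3$: both players write $1$ for an element of their set, and otherwise Alice writes $2$ and Bob writes $3$. The second is that for $r\le\log^*k$, every $r$-round protocol for $\EE_k^{4k}$ costs $\Omega(k\log^{(r)}k)$ bits \cite{ST13}.

\subsection{Combining the two arguments}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the cost of the protocol. Suppose first that $E<\max\{4\log k,80\}$, so that $L=O(\log k)$. The two quoted results give $R=\Omega(k\log^{(r)}k)$ for every $r$. It remains to see that $C=Ak\log^{(r)}k$ satisfies \eqref{eq:psi} for a large absolute constant $A$. For $q<r$ this follows from $C\ge L^2$. For $q=r$, \eqref{eq:scale} gives $\exp^{(r-1)}(C/k)\ge(A/2)\log k\ge L$.

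Now let $E\ge\max\{4\log k,80\}$, so that $L\le5E/4$. Restrict the alphabet to size $2^{\lceil E/2\rceil}\le2/\sqrt\eps$. Fix the shared randomness so that the error under $\mu\times\mu$ is at most $\eps$. Then \eqref{eq:assume} holds. Put
\[
C=\max\{R,k,E\},\qquad u=C/k,\qquad b=\lceil120C/E\rceil.
\]
By \cite{KS92} and Theorem~\ref{thm:entropy}(i), $C=O(R)$.

Fix $1\le q\le r$, and let $s=b^{r-q}$ and $w=\frac14\exp^{(q-1)}(512u)$. Suppose that $sw\le E/60$. Theorem~\ref{thm:overlap} and Lemma~\ref{lem:plant} then give an $s$-planting at time $q$ with $\Gamma+\Delta\le3E/60$. Since $2C/b\le E/60$, this contradicts Theorem~\ref{thm:entropy}(ii). Therefore
\[
\exp^{(q-1)}(512u)\cdot b^{r-q}>E/15\qquad\text{for }q=1,\dots,r.
\]
Let $C'=2^{14}C$. Then $C'\ge k+L$ and $C'/L\ge b$. By \eqref{eq:scale},
\[
\exp^{(q-1)}(C'/k)\,(C'/L)^{r-q}\ge32\exp^{(q-1)}(512u)\,b^{r-q}>32E/15\ge L.
\]
Hence $\Psi\le C'=O(R)$.
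\end{proof}

\subsection{Evaluating the tradeoff}
\begin{corollary}\label{cor:explicit}
The common complexity in Corollary~\ref{cor:all} has the following values.
\begin{enumerate}[(i)]
\item If $E\ge k$, it is $\Theta(Ek^{1/r})$ for every $r$.
\item Let $E=k^\gamma$ for a fixed $0<\gamma<1$, and let $s=\lceil\gamma/(1-\gamma)\rceil$. For large $k$ it is $\Theta(k^{\gamma+1/r})$ if $r\le s$, and $\Theta(k\log^{(r-s)}k)$ if $r>s$. The constants depend only on $\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both parts $L=\Theta(E)$. The case $q=1$ of \eqref{eq:psi} is equivalent to $C\ge Lk^{1/r}$.

For (i), take $C=4Lk^{1/r}$. Every $x\ge C/k$ satisfies $x\ge C/L\ge4$, and so $2^x\ge x^2\ge xC/L$. Thus the left side of \eqref{eq:psi} is nondecreasing in $q$, and the case $q=1$ implies the others.

For (ii), note that $s<1/(1-\gamma)\le s+1$. If $r\le s$, then $C=Lk^{1/r}$ has $C/k\ge k^{\Omega(1)}$, so the cases $q\ge2$ hold as well.

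Let $r>s$, and write $C=uk$ and $p=r-q$. Then \eqref{eq:psi} reads
\begin{equation}\label{eq:p}
\exp^{(r-p-1)}(u)\ge L(L/C)^p\qquad(0\le p<r).
\end{equation}
Take $u=A\log^{(r-s)}k$ for a large constant $A$. For $p\ge s$ the right side is $O(k^{\gamma-s(1-\gamma)})=O(1)$. For $p<s$ the left side is at least $k\ge L$. So \eqref{eq:p} holds.

Conversely, let $u\ge1$ satisfy \eqref{eq:p} for $p=s-1$. Then $u^{s-1}\exp^{(r-s)}(u)=\Omega(k^{\gamma-(s-1)(1-\gamma)})$, and the exponent of $k$ is positive. Since $u\le\exp^{(r-s)}(u)$, it follows that $\exp^{(r-s-1)}(u)=\Omega(\log k)$. By \eqref{eq:scale}, $u=\Omega(\log^{(r-s)}k)$.
\end{proof}

\section{Discussion}\label{sec:disc}
Our bounds determine how many rounds linear communication requires. Let $\eps=2^{-k^\gamma}$ and $s=\lceil\gamma/(1-\gamma)\rceil$. By Corollary~\ref{cor:explicit}, $\log^*k+s$ rounds suffice. Conversely, a protocol of cost $Ak$ gives $\Psi\le A'k$, where $A'$ depends only on $A$. For large $k$, the case $q=1$ of \eqref{eq:psi} forces $r>s$, and \eqref{eq:p} with $p=s-1$ gives $\exp^{(r-s)}(A')\ge\log k$. So $r\ge\log^*k+s-O_A(1)$, and the two kinds of rounds do add up. The closing section of \cite{ST13} remarks, without proof, that the error of their $\log^*k$-round protocol can be lowered to $2^{-k^{1-o(1)}}$. For large universes and cost $O(k)$, this needs $\log^*k+\omega(1)$ rounds.

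Some assumption on the alphabet in Theorem~\ref{thm:main} is necessary, because $k\lceil\log t\rceil$ bits solve $\EQ_k^t$ in one round without error. We have not determined the tradeoff when $\log t$ is much smaller than $E$. It is natural to guess that the right side of \eqref{eq:psi} should then be $\log t$. In that range Lemma~\ref{lem:end} would need another way to rule out accidental matches.

Finally, our protocol decodes by exhaustive search, and its error is two-sided. It would be interesting to reach cost $O(\Psi)$ in exactly $r$ rounds with efficient local computation.

\begin{thebibliography}{99}
\bibitem{BCKWY14} J.~Brody, A.~Chakrabarti, R.~Kondapally, D.~P. Woodruff and G.~Yaroslavtsev. Beyond set disjointness: the communication complexity of finding the intersection. In \emph{PODC}, 2014.
\bibitem{BCKWY16} J.~Brody, A.~Chakrabarti, R.~Kondapally, D.~P. Woodruff and G.~Yaroslavtsev. Certifying equality with limited interaction. \emph{Algorithmica}, 76(3), 2016. Preliminary version in \emph{APPROX/RANDOM}, pages 545--581, 2014.
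\bibitem{CGFS86} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A}, 43(1):23--37, 1986.
\bibitem{FKNN95} T.~Feder, E.~Kushilevitz, M.~Naor and N.~Nisan. Amortized communication complexity. \emph{SIAM J. Comput.}, 24(4):736--750, 1995.
\bibitem{FRPU94} U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal. Computing with noisy information. \emph{SIAM J. Comput.}, 23(5):1001--1018, 1994.
\bibitem{HW07} J.~H\aa stad and A.~Wigderson. The randomized communication complexity of set disjointness. \emph{Theory of Computing}, 3(1):211--219, 2007.
\bibitem{HPZZ} D.~Huang, S.~Pettie, Y.~Zhang and Z.~Zhang. The communication complexity of set intersection and multiple equality testing. In \emph{SODA}, 2020. Full version: arXiv:1908.11825.
\bibitem{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4):545--557, 1992.
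\bibitem{Nik13} V.~Nikishkin. Amortized communication complexity of an equality predicate. In \emph{CSR}, 2013.
\bibitem{NZ96} N.~Nisan and D.~Zuckerman. Randomness is linear in space. \emph{J. Comput. Syst. Sci.}, 52(1):43--52, 1996.
\bibitem{ST13} M.~Sa\u{g}lam and G.~Tardos. On the communication complexity of sparse set disjointness and exists-equal problems. In \emph{FOCS}, 2013. arXiv:1304.1217.
\bibitem{Sch92} L.~J. Schulman. Communication on noisy channels: a coding theorem for computation. In \emph{FOCS}, 1992.
\end{thebibliography}
\end{document}
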